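\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Entanglement and the exact Pauli principle for composite fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the occupation number of a particle composed of an odd number $k$ of fermions. Although its creation operator has zero square, this number can be arbitrarily large. We show that entanglement can restore the bound one exactly, for all states and all densities. For three constituents the occupation number never exceeds the rank of the one-particle reduced state times its largest eigenvalue. Hence every maximally entangled three-fermion particle obeys Pauli's bound. For any odd $k\geq 3$ and a large number $d$ of modes, the bound holds for all wavefunctions except a fraction $\exp(-\Theta(d^{(k+1)/2}))$. We also prove that the largest linear space of wavefunctions obeying it has dimension of order $d^{(k+1)/2}$.
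\end{abstract}

\section{Introduction}

A particle made of an odd number of fermions is customarily treated as one more fermion \cite{EO}. For an elementary fermion Pauli's principle has two equivalent forms: the creation operator has zero square, and no occupation number exceeds one. For a composite particle the equivalence is lost, because the anticommutator of its creation and annihilation operators differs from the identity by a deviation operator.

For composite bosons the size of such deviations is governed by the entanglement between the constituents. This was noticed by Law \cite{Law} and made quantitative in Refs. \cite{COW,TBM}. Composite fermions are less well understood. Sancho \cite{San} observed that the first form of the principle, $(c^\dagger)^2=0$, survives for them. He also showed, for two composite bosons with a Gaussian wavefunction, that the expectation values of the deviation operators vanish in the limit of maximal entanglement. Later work has dealt with the exchange processes between composite fermions \cite{CB} and with their realization by deformed oscillators \cite{GM}.

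The second form of the principle is the one that makes a Fermi sea fill up, and in general it fails. Let $c^\dagger(f)$ create $k=2p+1$ fermions in the normalized wavefunction $f$. Yang and Bell \cite{Yang,Bell} showed that in a system of $N$ fermions the occupation number $\langle c^\dagger(f)c(f)\rangle$ is at most of order $N^p$, and that this order is reached. The leading coefficient has recently been determined by Reuvers \cite{Reu}. These results refer to the worst wavefunction. A bound sensitive to entanglement follows from Christiansen's Hilbert--Schmidt estimate \cite{Chr}. For $k=3$ it gives $1+O(N\sqrt{{\rm tr}\rho^2})$, with $\rho$ the one-particle reduced state of $f$. With $d$ modes at a fixed filling fraction this still grows as $\sqrt d$, even at maximal entanglement. An exact solution is known when $f$ is given by the structure constants of a compact simple Lie algebra \cite{Tro,Chen}, where the Jacobi identity reduces the problem to a Casimir operator.

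The aim of this paper is to show that the second form holds exactly under very general conditions. We write
\begin{equation}
n_{\max}(f)=\max_{\|\psi\|=1}\langle\psi,c^\dagger(f)c(f)\psi\rangle ,
\end{equation}
where $\psi$ runs over the whole Fock space. The choice $\psi=f$ shows that $n_{\max}\geq1$. Our first result concerns three constituents. If $\rho$ has rank $R$ and largest eigenvalue $\lambda$, then
\begin{equation}
n_{\max}(f)\leq R\lambda .
\label{eq:first}
\end{equation}
Maximal entanglement means $\lambda=1/R$, and so it implies $n_{\max}=1$.

Our second result concerns any fixed odd $k\geq3$ and the operator inequalities
\begin{equation}
1-C\frac{\hat N}{d}\;\leq\;\{c(f),c^\dagger(f)\}\;\leq\;1 ,
\label{eq:second}
\end{equation}
where $\hat N$ counts the elementary fermions. The upper inequality is equivalent to $n_{\max}=1$. We prove that there are constants $b,C>0$, depending only on $k$, such that for all sufficiently large $d$:
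\begin{itemize}
\item[(i)] A uniformly distributed unit vector $f$ satisfies (\ref{eq:second}) with probability at least $1-\exp(-b\,d^{(k+1)/2})$.
\item[(ii)] There is a linear space of dimension at least $b\,d^{(k+1)/2}$ in which every unit vector satisfies (\ref{eq:second}).
\item[(iii)] Both orders are optimal. The probability of $n_{\max}>1$ is at least $\exp(-Cd^{(k+1)/2})$, and a linear space on which $n_{\max}\leq y$ has dimension at most $Cy\,d^{(k+1)/2}$.
\end{itemize}

The constituents may be identical or belong to several species, the species being included in the mode label. No assumption is made on the state of the surrounding fermions.

Section 2 collects the anticommutation relations. In Sect. 3 we bound the deviation operator for three constituents and derive (\ref{eq:first}). Section 4 treats a random wavefunction with any odd $k$. In Sect. 5 we deduce (i)--(iii) and examine the limits of the results, which are discussed in Sect. 6. An estimate for sectors with very few particles is left to the Appendix.

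\section{The anticommutation relations}

Let $a_1,\dots,a_d$ obey the canonical anticommutation relations, and let $F_N$ be the space of $N$-particle states. For $I=\{i_1<\dots<i_r\}$ we put $a_I^\dagger=a_{i_1}^\dagger\cdots a_{i_r}^\dagger$ and $e_I=a_I^\dagger|0\rangle$. The creation operator of $f=\sum_I f_Ie_I$ is
\begin{equation}
c^\dagger(f)=\sum_I f_I a_I^\dagger ,
\end{equation}
and $a_I$, $c(f)$ denote the adjoints. Throughout the paper
\[
k=2p+1\geq 3,\qquad D=\binom dk,\qquad \nu=\frac Nd,\qquad M=d-N .
\]
The letters $b$ and $C$ denote positive constants that depend only on $k$ and can change from line to line.

For $g,h\in F_r$, Wick's theorem gives
\begin{equation}
c(g)c^\dagger(h)=\sum_{j=0}^r(-1)^j\sum_{|L|=r-j}c^\dagger(a_Lh)\,c(a_Lg).
\label{eq:wick}
\end{equation}
For $f\in F_k$ we introduce the positive $j$-body operators
\begin{equation}
W_j=\sum_{|L|=k-j}c^\dagger(a_Lf)\,c(a_Lf).
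\end{equation}
Writing $c=c(f)$, we have $W_0=\|f\|^2$ and $W_k=c^\dagger c$. Since $k$ is odd,
\begin{equation}
cc^\dagger=\sum_{j=0}^k(-1)^jW_j,\qquad
H:=\{c,c^\dagger\}=\sum_{j=0}^{k-1}(-1)^jW_j .
\label{eq:H}
\end{equation}
For normalized $f$ the deviation operator is $H-1$. Its odd terms describe Pauli blocking. Its even terms describe the Bose enhancement of groups of constituents, and they are the ones that can raise the occupation number above one.

We shall use three elementary properties. First, $c^2=0$, so $c^\dagger c$ and $cc^\dagger$ have orthogonal ranges. Denoting by $\|\cdot\|_N$ the operator norm on $F_N$, taken as zero for $N<0$, we obtain
\begin{equation}
\|H\|_N=\max\left(\|cc^\dagger\|_N,\|cc^\dagger\|_{N-k}\right),\qquad n_{\max}=\|H\| .
\label{eq:susy}
\end{equation}

Second, let $\Theta$ be the antiunitary particle-hole transformation, $\Theta a_i\Theta^{-1}=a_i^\dagger$. It maps $F_N$ onto $F_{d-N}$ and $c^\dagger$ to $\pm c$. Therefore it leaves $H$ invariant.

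Third, for $N\geq1$ and $j\leq k$,
\begin{equation}
\|W_j\|_N\leq CN^p\|f\|^2 .
\label{eq:bell}
\end{equation}
This is the Yang--Bell bound, whose proof we recall. Let $n_j$ be the maximum of $\|c(g)\psi\|^2$ over unit $g\in F_j$ and unit $\psi$ with at most $N$ particles. For such $g$ we have $\sum_{|L|=j-i}\|a_Lg\|^2=\binom ji$. For odd $j$, dropping the negative terms of the anticommutator gives $n_j\leq\sum_{i\ {\rm even}}\binom ji n_i$. For even $j\geq2$, the identity $c(g)=j^{-1}\sum_sc(a_sg)a_s$ and the Schwarz inequality give $n_j\leq Nn_{j-1}/j$. Thus $n_j\leq CN^{\lfloor j/2\rfloor}$, which implies (\ref{eq:bell}).

Large occupation numbers occur in Yang's pairing states. Take $2r<d$ and let $|q\rangle$ be the normalized vector proportional to $(\sum_{i=1}^ra_{2i-1}^\dagger a_{2i}^\dagger)^q|0\rangle$. The latter has squared norm $q!^2\binom rq$. For $f_*=a_d^\dagger|p\rangle$ we find
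\begin{equation}
\|c^\dagger(f_*)|q\rangle\|^2=\binom{p+q}{p}\binom{r-q}{p}\Big/\binom rp .
\label{eq:pair}
\end{equation}
For $r=\lfloor(d-1)/2\rfloor$, $q=\lfloor r/2\rfloor$ and large $d$ this is at least $b\,d^p$. Note that one constituent of $f_*$ is not entangled with the others.

\section{The deviation operator for three constituents}

Let $k=3$ and $\|f\|=1$. We extend the coefficients of $f$ to an antisymmetric tensor $f_{ijm}$ and define
\begin{equation}
Y_s=\frac12\sum_{i,j}f_{sij}a_i^\dagger a_j^\dagger,\qquad
Z_{ls}=[a_l,Y_s]=\sum_jf_{slj}a_j^\dagger=-Z_{sl}.
\end{equation}
The matrix $\gamma_{st}=\frac12\sum_{i,j}f_{sij}\bar f_{tij}$ is $3\rho$, and its largest eigenvalue is $\mu=3\lambda$. In this notation
\begin{equation}
W_1=\sum_{s,t}\gamma_{st}a_s^\dagger a_t=\frac12\sum_{l,s}Z_{ls}Z_{ls}^\dagger,\qquad
W_2=\sum_sY_sY_s^\dagger ,
\end{equation}
and $H=1-W_1+W_2$. We must compare the enhancement $W_2$ with the blocking $W_1$.

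We introduce
\begin{equation}
B_l=[a_l,W_2]=\sum_sZ_{ls}Y_s^\dagger,\qquad \sum_la_l^\dagger B_l=2W_2 .
\label{eq:B}
\end{equation}
As in Christiansen's argument \cite{Chr}, which builds on Bell's, we shall bound $B_l^\dagger B_l$ by an anticommutator. The new point is that its most troublesome term vanishes here.

Each $Y$ commutes with each $Z$, so that
\begin{equation}
\sum_l\{B_l^\dagger,B_l\}=\sum_{l,s,t}\{Z_{lt}^\dagger,Z_{ls}\}Y_tY_s^\dagger
+\sum_{l,s,t}Z_{ls}[Y_s^\dagger,Y_t]Z_{lt}^\dagger .
\end{equation}
By Eq. (\ref{eq:wick}),
\[
\sum_l\{Z_{lt}^\dagger,Z_{ls}\}=2\gamma_{st},\qquad
[Y_s^\dagger,Y_t]=\gamma_{ts}-\sum_mZ_{mt}Z_{ms}^\dagger .
\]
The last sum produces the term
\begin{equation}
-\sum_{l,m,s,t}Z_{ls}Z_{mt}Z_{ms}^\dagger Z_{lt}^\dagger .
\end{equation}
Let us rename the indices by $l\leftrightarrow s$ and $m\leftrightarrow t$. Restoring the order of the indices in each of the four factors gives four minus signs. The result is the same expression with the last two factors interchanged. These factors anticommute, so the term is zero. We are left with
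\begin{equation}
\sum_l\{B_l^\dagger,B_l\}=2\sum_{s,t}\gamma_{st}Y_tY_s^\dagger+\sum_{l,s,t}\gamma_{ts}Z_{ls}Z_{lt}^\dagger
\leq2\mu(W_2+W_1).
\label{eq:ident}
\end{equation}

Take a unit vector $\psi\in F_N$ with $N\geq1$, and let $w_j=\langle\psi,W_j\psi\rangle$. From (\ref{eq:B}), the Schwarz inequality and (\ref{eq:ident}),
\begin{equation}
4w_2^2\leq N\sum_l\|B_l\psi\|^2\leq2N\mu\,(w_1+w_2).
\label{eq:quad}
\end{equation}
Putting $z=w_2/(N\mu)$, this reads $w_1\geq N\mu(2z^2-z)$.

A first consequence is $w_2-w_1\leq2N\mu z(1-z)\leq N\mu/2$. Since also $W_1\leq\mu\hat N$, the deviation operator obeys
\begin{equation}
-\mu\hat N\leq H-1\leq\tfrac12\mu\hat N .
\label{eq:dev}
\end{equation}
Neither coefficient can be improved. Take an equal superposition of $n$ wavefunctions supported on disjoint sets of modes. If they are Slater determinants, then $\mu=1/n$, and the lower bound is attained by placing one fermion in each of $N\leq n$ sets. If they are copies of $f_*$, again $\mu=1/n$, and by (\ref{eq:pair}) the upper bound is approached as $r\to\infty$ by placing $|q\rangle$ in one set.

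A second consequence removes the dependence on $N$. From $2z^2-z\geq3z-2$ we get $3w_2\leq w_1+2N\mu$, that is,
\begin{equation}
H\leq1+\tfrac23(\mu\hat N-W_1).
\end{equation}
The transformation $\Theta$ sends $\hat N$ to $d-\hat N$ and $W_1$ to $3-W_1$, and preserves $H$. Hence we also have
\begin{equation}
H\leq1+\tfrac23(\mu d-3)-\tfrac23(\mu\hat N-W_1).
\end{equation}
The mean of the two inequalities is $H\leq\mu d/3=\lambda d$. Modes in the kernel of $\rho$ do not appear in $c$ and can be discarded, so $d$ may be replaced by $R$. This proves Eq. (\ref{eq:first}).

As an illustration, consider three species with momenta defined modulo $n$, and
\begin{equation}
c^\dagger=\frac1n\sum_{x,y}e^{i\varphi(x,y)}a_{1,x}^\dagger a_{2,y}^\dagger a_{3,-x-y}^\dagger .
\end{equation}
Momentum conservation makes $\rho$ diagonal, with its $3n$ eigenvalues equal. Thus $n_{\max}=1$ for every choice of the phases $\varphi$.

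\section{The deviation operator for any odd number of constituents}

We now turn to general $k$. Let $\mathcal G$ be the set of unit vectors $f\in F_k$ such that
\begin{equation}
\|cc^\dagger\|_N\leq1-\frac{\nu}{10},\qquad
\sum_{j=1}^{k-1}\|W_j\|_N\leq C_1\nu\qquad(1\leq N\leq d/2).
\label{eq:good}
\end{equation}
We shall show that, for a suitable constant $C_1$, the uniform measure of $\mathcal G$ tends to one as $d\to\infty$.

\subsection{Auxiliary bosons}

Let the $f_I$ be independent complex Gaussian variables with mean zero and $\mathbb E|f_I|^2=1$. Then $\hat f=f/\|f\|$ is uniformly distributed and independent of $\|f\|$.

On polynomials in $f$ and $\bar f$, with the Gaussian scalar product, $u_I=\partial/\partial f_I$ and $v_I=\partial/\partial\bar f_I$ are two commuting families of Bose annihilation operators. The multiplication operators are
\begin{equation}
f_I=u_I^\dagger+v_I,\qquad \bar f_I=u_I+v_I^\dagger .
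\label{eq:uv}
\end{equation}
This representation is classical. Bosonic operators have recently been used to bound the norms of Gaussian Hamiltonians in Refs. \cite{BKM,BKN}.

Let $\mathcal P_m$ be the space of polynomials of degree at most $m$ in $f$ and at most $m$ in $\bar f$. It is the space on which the numbers $N_u$ and $N_v$ of bosons of each type do not exceed $m$.

Consider a Hermitian $n\times n$ matrix $X$ whose entries are linear combinations of $1$ and the products $f_I\bar f_J$. Suppose that its quadratic form on $\mathcal P_m\otimes\mathbb C^n$ is bounded in modulus by $x$. A constant vector stays in this space under $m$ applications of $X$, so we may replace $X$ by its compression to obtain
\begin{equation}
|\mathbb E\,{\rm tr}X^m|\leq nx^m .
\label{eq:mom}
\end{equation}
Suppose in addition that $X$ is positive and homogeneous of degree two. Since $\mathbb E\|f\|^{2m}\geq D^m$, Markov's inequality gives
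\begin{equation}
{\rm Prob}\left(\|X(\hat f)\|>y\right)\leq n\left(\frac{x}{Dy}\right)^m .
\label{eq:tail}
\end{equation}

It is therefore enough to bound $H$ and $W_j$ as quadratic forms on $\mathcal P_m\otimes F_N$. By (\ref{eq:uv}),
\begin{equation}
c^\dagger=Q_u+Q_v,\qquad Q_u=\sum_Iu_I^\dagger a_I^\dagger,\qquad Q_v=\sum_Iv_Ia_I^\dagger .
\end{equation}

\subsection{Bosons of one type}

We regard a matrix $(X_{IJ})$ of operators on $F_N$ as an operator on $F_k\otimes F_N$. If it is positive, so is $\sum u_I^\dagger u_JX_{IJ}$. Define
\begin{equation}
(\tau_j)_{IJ}=\sum_{|L|=k-j}c^\dagger(a_Le_I)\,c(a_Le_J),\qquad
\sigma=\sum_{j=0}^{k-1}(-1)^j\tau_j .
\end{equation}
Equation (\ref{eq:wick}) shows that $\sigma_{IJ}=\{a_I^\dagger,a_J\}$. In the sector with $N$ fermions we then have
\begin{equation}
\{Q_u,Q_u^\dagger\}=\binom Mk+\sum_{I,J}u_I^\dagger u_J\sigma_{IJ},\qquad
Q_uQ_u^\dagger=\sum_{I,J}u_I^\dagger u_J(\tau_k)_{IJ}.
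\label{eq:QQ}
\end{equation}

The $\tau_j$ can be diagonalized together. On the ordinary tensor product of two Fock spaces put $A=\sum_sa_s\otimes a_s$. Since $A^j/j!=\sum_{|K|=j}a_K\otimes a_K$, we have
\begin{equation}
\tau_j=\frac{(A^\dagger)^jA^j}{j!^2},\qquad [A,A^\dagger]=d-\hat N\otimes1-1\otimes\hat N .
\end{equation}
Thus $A$ and $A^\dagger$ generate an angular momentum algebra. The space $F_k\otimes F_N$ is spanned by the nonzero vectors $(A^\dagger)^l\phi$ with $0\leq l\leq k$, $\phi\in F_{k-l}\otimes F_{N-l}$ and $A\phi=0$. Putting $x=M-k+l$, the commutator gives
\[
A(A^\dagger)^i\phi=i(x+l-i+1)(A^\dagger)^{i-1}\phi .
\]
It follows that $x\geq0$ and that the eigenvalues on $(A^\dagger)^l\phi$ are
\begin{equation}
\tau_j=\binom lj\binom{x+j}{j},\qquad
\sigma=\tau_k+(-1)^l\binom xl .
\label{eq:eig}
\end{equation}
The second formula uses Vandermonde's identity, $\sum_j(-1)^j\binom lj\binom{x+j}j=(-1)^l\binom xl$. In particular $\tau_1=l(x+1)$, and
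\begin{equation}
\tau_j\leq Cd^{\,j-1}\tau_1\qquad(1\leq j\leq k).
\label{eq:tauj}
\end{equation}

Assume now that $M>k$, and set
\[
\kappa_M=\frac{M^{k-2}}{(k-1)\,(k-1)!},\qquad
\theta=1-\binom Mk\Big/\binom{M+k}k .
\]
For $l=0$ we have $\sigma=1$, for odd $l<k$ we have $\sigma\leq0$, and for $l=k$ we have $\sigma=\theta\tau_k$. For even $l$ with $2\leq l\leq k-1$,
\[
\frac{\sigma}{\tau_1}\leq\frac{M^{l-1}}{l\cdot l!}\leq\kappa_M ,
\]
because the middle expression increases with $l$ in this range. In all cases
\[
\sigma\leq1+\kappa_M\tau_1+\theta\tau_k .
\]
We insert this in (\ref{eq:QQ}) and move the last term to the left side, using $Q_uQ_u^\dagger\leq\{Q_u,Q_u^\dagger\}$. As $(1-\theta)^{-1}\leq1+C/M$, the result is
\begin{equation}
\{Q_u,Q_u^\dagger\}\leq\left(1+\frac CM\right)\left[\binom Mk+N_u+\kappa_MT_u\right],
\label{eq:Qu}
\end{equation}
where $T_u=\sum u_I^\dagger u_J(\tau_1)_{IJ}\geq0$.

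The operator $Q_v^\dagger$ has the same form as $Q_u$, up to a sign, when written in terms of the hole operators $\tilde a_i=a_i^\dagger$. Let $\tilde\tau_j$ be the corresponding matrices. For $N>k$ we obtain
\begin{equation}
\{Q_v,Q_v^\dagger\}\leq\left(1+\frac CN\right)\left[\binom Nk+N_v+\kappa_NT_v\right],
\label{eq:Qv}
\end{equation}
where $T_v=\sum v_I^\dagger v_J(\tilde\tau_1)_{IJ}\geq0$.

\subsection{A joint bound for the two types}

The decisive step is to estimate $T_u$ and $T_v$ together. Define
\[
U_{ij}=\sum_{I,J}\langle e_I,a_i^\dagger a_je_J\rangle\,u_I^\dagger u_J ,
\]
and $V_{ij}$ in the same way with $v$ in place of $u$. Then $T_u=\sum U_{ij}a_i^\dagger a_j$ and $T_v=\sum V_{ij}a_ia_j^\dagger$, so that
\begin{equation}
T_u+T_v=kN_v-\Omega,\qquad \Omega=\sum_{i,j}a_i^\dagger a_jG_{ji},\qquad G_{ij}=V_{ij}-U_{ji}.
\end{equation}

Both the $a_i^\dagger a_j$ and the $G_{ij}$ generate representations of $U(d)$. The operator $2\Omega$ is the Casimir operator of their product minus those of the two factors. The Casimir eigenvalue for highest weight $\omega$ is $\sum_i\omega_i(\omega_i+d+1-2i)$.

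Consider an irreducible component of $\mathcal P_m$ with highest weight $\omega$. By Pieri's rule, each component of its product with $F_N$ has a highest weight obtained by adding one to the entries of $\omega$ in a set $S$ of $N$ positions. On that component
\begin{equation}
\Omega=\sum_{i\in S}\omega_i-\Big(\sum_{i\in S}i-\sum_{i=1}^Ni\Big).
\end{equation}
The first sum is an eigenvalue of $\sum_{i\in S}G_{ii}\geq-kN_u$. The expression in parentheses is at most $N(d-N)$. Consequently, on $\mathcal P_m\otimes F_N$,
\begin{equation}
T_u+T_v\leq N(d-N)+2km .
\label{eq:joint}
\end{equation}

Let $k<N\leq d/2$. The Schwarz inequality, applied to both $c^\dagger$ and $c$, gives
\[
H\leq\frac{\{Q_u,Q_u^\dagger\}}{1-\nu}+\frac{\{Q_v,Q_v^\dagger\}}{\nu}.
\]
We have $\binom Nk\leq D\nu^k$. Since $k/(k-1)\leq3/2$, we also have $\kappa_N\leq\frac32(1+C/d)D\nu^{k-2}/d^2$. The same bounds hold for $M$, with $1-\nu$ in place of $\nu$. Equations (\ref{eq:Qu}) and (\ref{eq:Qv}) yield
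\begin{align*}
\frac HD\leq{}&\left(1+\frac Cd\right)\left[(1-\nu)^{k-1}+\frac32(1-\nu)^{k-3}\frac{T_u}{d^2}\right]\\
&+\left(1+\frac CN\right)\left[\nu^{k-1}+\frac32\nu^{k-3}\frac{T_v}{d^2}\right]+\frac{Cm}{d^2}.
\end{align*}
The right side does not decrease if we put $k=3$ in the exponents. By (\ref{eq:joint}) its main part is then at most $(1-\nu)^2+\nu^2+\frac32\nu(1-\nu)$. Using $\nu/N=1/d$ in the remainder, we arrive at
\begin{equation}
\frac HD\leq1-\frac12\nu(1-\nu)+C\left(\frac1d+\frac m{d^2}\right)
\qquad\mbox{on }\mathcal P_m\otimes F_N .
\label{eq:main}
\end{equation}

Choose $m=\lceil\epsilon Nd\rceil$, with $\epsilon>0$ a small constant. For $(\ln d)^2\leq N\leq d/2$ and large $d$, the right side of (\ref{eq:main}) is at most $1-\nu/5$. Since $\dim F_N\leq d^N$, Eq. (\ref{eq:tail}) gives
\begin{equation}
{\rm Prob}\left(\|H(\hat f)\|_N>1-\frac\nu{10}\right)\leq\exp\left(N\ln d-\frac{\epsilon N^2}{10}\right).
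\end{equation}
The sum of these probabilities over $N$ tends to zero. As $cc^\dagger\leq H$, the first condition in (\ref{eq:good}) holds in this range with probability tending to one. The range $1\leq N<(\ln d)^2$ is covered in the Appendix.

\subsection{The individual terms}

Let $1\leq j\leq k-1$ and $1\leq N\leq d/2$. For a unit vector $\Psi\in\mathcal P_m\otimes F_N$, Eq. (\ref{eq:uv}) gives
\begin{equation}
\frac12\langle\Psi,W_j\Psi\rangle\leq
\sum_L\Big\|\sum_Ju_Jc(a_Le_J)\Psi\Big\|^2+\sum_L\Big\|\sum_Jv_J^\dagger c(a_Le_J)\Psi\Big\|^2 ,
\end{equation}
with $|L|=k-j$. By (\ref{eq:tauj}) the first sum is at most $Cd^{\,j-1}\langle T_u\rangle$. In the second we put the bosons in normal order and apply (\ref{eq:wick}) to the hole operators. It becomes
\[
\binom{d-j}{k-j}\binom Nj+\sum_{i=0}^j(-1)^i\binom{k-i}{k-j}\Big\langle\sum_{I,J}v_I^\dagger v_J(\tilde\tau_i)_{IJ}\Big\rangle ,
\]
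which is at most $C(D\nu+m+d^{\,j-1}\langle T_v\rangle)$. With (\ref{eq:joint}) we conclude that
\[
\langle\Psi,W_j\Psi\rangle\leq CD\left(\nu+\frac m{d^2}\right).
\]

Taking $m=Nd$ in (\ref{eq:tail}), the probability of $\|W_j(\hat f)\|_N>4C\nu$ is at most $d^N2^{-Nd}$. Its sum over $j$ and $N$ tends to zero. This gives the second condition in (\ref{eq:good}), and so the measure of $\mathcal G$ tends to one.

\section{Pauli's principle in spaces of composite states}

\subsection{Stability of the bound}

We first show that (\ref{eq:second}) holds in a neighbourhood of $\mathcal G$. Fix a unit vector $\psi\in F_N$, with $1\leq N\leq d/2$, and define
\begin{equation}
E(f)^2=\sum_{j=2,4,\dots,k-1}\langle\psi,W_j\psi\rangle,\qquad
O(f)^2=\sum_{j=1,3,\dots,k}\langle\psi,W_j\psi\rangle .
\end{equation}
Both $E$ and $O$ are seminorms in $f$. For unit $f$, Eq. (\ref{eq:H}) reads $\|c^\dagger(f)\psi\|^2=1+E^2-O^2$. If $f\in\mathcal G$, then $O^2\geq E^2+\nu/10$ and $E^2\leq C_1\nu$. Hence
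\[
O(f)-E(f)\geq2\delta\sqrt\nu,\qquad 2\delta=\sqrt{C_1+1/10}-\sqrt{C_1}.
\]

Let $g$ be a unit vector with $\|g-f\|\leq\eta\,d^{-p/2}$. By (\ref{eq:bell}), in passing from $f$ to $g$ each seminorm changes by at most $C\eta\nu^{p/2}\leq C\eta\sqrt\nu$. For a sufficiently small constant $\eta$ we keep $O(g)-E(g)\geq\delta\sqrt\nu$, and therefore
\begin{equation}
\|c(g)c^\dagger(g)\|_N\leq1-\delta^2\nu\qquad(0\leq N\leq d/2),
\label{eq:gap}
\end{equation}
the case $N=0$ being trivial. By (\ref{eq:susy}) and the particle-hole symmetry, $H(g)\leq1$ on the whole Fock space.

The same argument applied to the seminorm $(\sum_{j=1}^{k-1}\langle\psi,W_j\psi\rangle)^{1/2}$ gives $H(g)\geq1-C\nu$ for $N\leq d/2$. For $N>d/2$ this follows from $H\geq0$ once $C\geq2$. Thus (\ref{eq:second}) holds for every unit vector within distance $\eta\,d^{-p/2}$ of $\mathcal G$.

The order $N/d$ in (\ref{eq:second}) cannot be reduced. For every unit $f$ the mean eigenvalue of $H$ on $F_N$ is $[\binom Mk+\binom Nk]/D\leq(1-\nu)^k+\nu^k$.

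\subsection{The number of states obeying the principle}

We use two known facts, in the form given in Ref. \cite{ASW}. Let $\Phi$ be a real 1-Lipschitz function on the unit sphere of $\mathbb C^D$, invariant under multiplication by phases and with median zero. There are absolute constants $C_0,b_0>0$ such that for every $t>0$:
\begin{itemize}
\item The measure of $\{|\Phi|>t\}$ is at most $C_0\exp(-b_0Dt^2)$ (L\'evy's lemma).
\item For $t\leq1$ there is a subspace of dimension $\lfloor b_0Dt^2\rfloor$ on whose unit sphere $|\Phi|\leq t$ (Dvoretzky's theorem, in the sharp version due to Milman, Gordon and Schechtman).
\end{itemize}

We take for $\Phi$ the distance to $\mathcal G$. This set is closed and invariant under phases, and for large $d$ its measure exceeds $1/2$. With $t=\eta\,d^{-p/2}$ we have $Dt^2\geq b\,d^{\,p+1}$. Since $p+1=(k+1)/2$, statements (i) and (ii) follow.

For the converse we return to Eq. (\ref{eq:pair}), with the values of $r$ and $q$ chosen there. Let $\phi$ be the unit vector along $c^\dagger(f_*)|q\rangle$, and define $h\in F_k$ by
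\[
\langle h,f\rangle=\langle\phi|c^\dagger(f)|q\rangle\qquad(f\in F_k).
\]
Taking $f=f_*$ gives $\|h\|^2\geq b\,d^p$. The quantity $n_{\max}$ is invariant under any unitary change $U$ of the one-particle basis, so
\begin{equation}
n_{\max}(f)\geq|\langle Uh,f\rangle|^2 .
\label{eq:low}
\end{equation}
For uniformly distributed $f$ and large $d$,
\[
{\rm Prob}\left(|\langle h,f\rangle|^2>1\right)=\left(1-\|h\|^{-2}\right)^{D-1}\geq\exp(-Cd^{\,p+1}).
\]

Finally, let $\Pi$ project onto a subspace of dimension $n$ on which $n_{\max}\leq y$. Equation (\ref{eq:low}) implies $\|\Pi Uh\|^2\leq y$ for all $U$. The representation of $U(d)$ on $F_k$ is irreducible, so the average of the left side over $U$ is $n\|h\|^2/D$. Hence $n\leq yD/\|h\|^2\leq Cy\,d^{\,p+1}$. This completes the proof of (iii).

\subsection{Limits of the results}

The criterion of Sect. 3 does not extend to $k\geq5$. Take the pair state $|1\rangle$ of Sect. 2 on $2r$ modes. Multiply it by an equal superposition of $r$ Slater determinants of $k-2$ particles, placed on disjoint sets of further modes. The one-particle state is maximally mixed on $kr$ modes. Nevertheless $\|c^\dagger|q\rangle\|^2=(q+1)(1-q/r)$, whose maximum is about $r/4$. The reason is that a pair of constituents is not entangled with the rest.

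It is also essential that the constituents be fermions. For the fermion-boson particle of Ref. \cite{San}, the Schmidt decomposition gives $c^\dagger=\sum_j\sqrt{\lambda_j}\,a_j^\dagger\beta_j^\dagger$, with $\beta_j$ Bose operators. On a state $\psi$ with no fermions and $n$ bosons in the first mode, $\|c^\dagger\psi\|^2=1+n\lambda_1$. The occupation number is unbounded for every wavefunction, although $(c^\dagger)^2=0$.

Equations (\ref{eq:first}) and (\ref{eq:dev}) hold for every $d$ and can be evaluated for any given wavefunction. Statements (i)--(iii) require $d$ to be large for fixed $k$. We have not optimized their constants, and the space in (ii) is not constructed explicitly. They do not decide whether the bound state of a particular Hamiltonian obeys the principle.

\section{Discussion}

The relation $(c^\dagger)^2=0$ depends only on the parity of the number of constituents. The bound on the occupation number depends on the wavefunction, through a competition between Pauli blocking and Bose enhancement. We have seen that blocking prevails in every many-body state for all maximally entangled three-fermion particles, and for the overwhelming majority of wavefunctions with any odd number of constituents. For composite bosons entanglement gives approximately ideal behaviour at low density. Here it gives an exact inequality, which persists at densities where the anticommutator is far from the identity.

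Statement (ii) has a direct meaning in terms of density matrices. For an orthonormal basis $f_1,f_2,\dots$ of that space, the matrix $\langle c^\dagger(f_i)c(f_j)\rangle$ has all its eigenvalues between zero and one in every state, as for elementary fermions. A Fock space of dimension $2^d$ can carry at most $d$ canonical fermionic modes. It carries of the order of $d^{(k+1)/2}$ composite modes that obey both forms of Pauli's principle, together with all their superpositions. By (iii), tolerating any fixed larger occupation number does not change this order.

There is also a consequence for random Hamiltonians. With Gaussian coefficients, $H$ is the Hamiltonian of the $\mathcal N=2$ supersymmetric Sachdev--Ye--Kitaev model \cite{FGMS}. Asymptotic formulas for the spectral edge of the ordinary model have been obtained recently \cite{BKM,He}. In the supersymmetric model Eqs. (\ref{eq:susy}) and (\ref{eq:gap}) locate the upper edge exactly. With probability at least $1-\exp(-b\,d^{(k+1)/2})$ the largest eigenvalue is $\sum_I|f_I|^2$. Its eigenspace is spanned by $|0\rangle$, $f$ and their particle-hole images, and the relative gap below it is at least $\delta^2/d$.

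It would be interesting to find for $k\geq5$ an explicit criterion as simple as (\ref{eq:first}). By Sect. 5.3, it would have to involve the entanglement of groups of constituents.

\section*{Appendix}

We prove here that the first condition in (\ref{eq:good}) holds for all $1\leq N<(\ln d)^2$ with probability tending to one. We rescale the Gaussian coefficients so that $\mathbb E|f_I|^2=1/D$. As an antisymmetric tensor, $f$ can be written
\[
f_\alpha=(k!D)^{-1/2}\sum_\pi{\rm sgn}(\pi)\,g_{\pi\alpha},
\]
where the $g_\alpha$ are independent standard complex Gaussian variables labelled by all ordered $k$-tuples.

For $r\in\{0,1\}$ and $0\leq j\leq k-2$ consider the Hermitian matrix
\begin{equation}
X^{r,j}_{(T,J),(S,J')}=\sum_Kf_{SJK}\,\bar f_{TJ'K}.
\end{equation}
Here $S,T$ are ordered tuples of length $r$, $J,J'$ have length $j$, and $K$ has length $k-r-j$. We claim that with probability $1-O(1/d)$ all these matrices satisfy
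\begin{equation}
\|X^{r,j}-\mathbb EX^{r,j}\|\leq d^{-5/4}.
\label{eq:conc}
\end{equation}

The argument is a simple case of the flattening estimates of Haagerup and Pisier \cite{HP}. The centred matrix is $(k!D)^{-1}$ times a signed sum over pairs of permutations $\pi,\pi'$. Each summand has entries $\sum_K(g_\alpha\bar g_\beta-\delta_{\alpha\beta})$, with $\alpha=\pi(SJK)$ and $\beta=\pi'(TJ'K)$. Representing the $g_\alpha$ as in (\ref{eq:uv}),
\[
g_\alpha\bar g_\beta-\delta_{\alpha\beta}
=u_\alpha^\dagger u_\beta+v_\beta^\dagger v_\alpha+u_\alpha^\dagger v_\beta^\dagger+v_\alpha u_\beta .
\]
For a unit vector $\Psi$ with components in $\mathcal P_m$, the quadratic form of the summand is the sum over all indices of
\begin{align*}
&\langle u_\alpha\Psi_{TJ},u_\beta\Psi_{SJ'}\rangle+\langle v_\beta\Psi_{TJ},v_\alpha\Psi_{SJ'}\rangle\\
&\qquad+\langle u_\alpha v_\beta\Psi_{TJ},\Psi_{SJ'}\rangle+\langle\Psi_{TJ},v_\alpha u_\beta\Psi_{SJ'}\rangle .
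\end{align*}
By the Schwarz inequality each of the four sums is bounded by $m\,d^{e/2}$, where $e$ counts the indices occurring on only one side of the scalar product. These numbers are $2j$, $2r$, $k$ and $k$, and in each case $e/2\leq k-3/2$. The form of $X^{r,j}-\mathbb EX^{r,j}$ is thus bounded by $Cm\,d^{-3/2}$. The matrix has size at most $d^{k-1}$, so (\ref{eq:conc}) follows from (\ref{eq:mom}) with $m=4k$ and Markov's inequality.

From now on we assume (\ref{eq:conc}). The case $r=j=0$ gives $\|f\|^2\leq2$. For $1\leq j\leq k-2$, the operator $W_j$ is a constant multiple of $\sum X^{0,j}_{J,J'}a_J^\dagger a_{J'}$. On $F_N$ we have $\sum_J\|a_J\psi\|^2\leq N^j\|\psi\|^2$ and $\mathbb EW_j=\binom kj\binom Nj/\binom dj$. Therefore
\begin{equation}
W_1\geq k\nu-CNd^{-5/4},\qquad W_j\leq CN^jd^{-5/4}\quad(2\leq j\leq k-2).
\label{eq:lowj}
\end{equation}

It remains to estimate $W_{k-1}$. An eigenvector of $cc^\dagger$ with nonzero eigenvalue lies in the range of $c$, so it suffices to consider unit $\psi\in F_N$ with $c\psi=0$. Put
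\[
Y_s=c^\dagger(a_sf),\qquad Z_{ls}=c^\dagger(a_la_sf),\qquad \xi_s=Y_s^\dagger\psi\in F_n ,
\]
with $n=N-k+1$. Then $w:=\langle\psi,W_{k-1}\psi\rangle=\sum_s\|\xi_s\|^2$, which vanishes if $n<0$. Moreover,
\begin{equation}
\sum_sa_s\xi_s=k\,c\psi=0 .
\label{eq:trace}
\end{equation}
From $\sum_la_l^\dagger Z_{ls}=(k-1)Y_s$ and the Schwarz inequality,
\begin{equation}
(k-1)^2w^2\leq N\sum_{s,t}\langle\xi_t,\mathcal Z_{ts}\xi_s\rangle,\qquad
\mathcal Z_{ts}=\sum_lZ_{lt}^\dagger Z_{ls}.
\label{eq:w}
\end{equation}

The mean of $\mathcal Z$ on $F_n$ is found by counting empty modes:
\begin{align*}
\mathbb E\mathcal Z_{ts}&=\frac{d-k+1}{D}\sum_{|L|=k-1}c(a_te_L)\,c^\dagger(a_se_L)\\
&=\frac{d-k+1}{D}\left[\binom{d-n-1}{k-2}\delta_{st}+\binom{d-n-1}{k-3}a_t^\dagger a_s\right].
\end{align*}
The second term does not contribute to (\ref{eq:w}), because of (\ref{eq:trace}). The coefficient of $\delta_{st}$ is at most $k(k-1)/d$.

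By (\ref{eq:wick}), $\mathcal Z_{ts}$ is a linear combination of the operators
\[
\sum_{J,J'}X^{1,j}_{(t,J),(s,J')}\,a_J^\dagger a_{J'},\qquad 0\leq j\leq k-2,
\]
with coefficients depending only on $k$ and $j$. Hence $\|\mathcal Z-\mathbb E\mathcal Z\|\leq CN^{k-2}d^{-5/4}$, and (\ref{eq:w}) gives
\begin{equation}
w\leq\frac{k\nu}{k-1}+CN^{k-1}d^{-5/4}.
\end{equation}
Combining this with (\ref{eq:H}) and (\ref{eq:lowj}),
\begin{equation}
\|c^\dagger\psi\|^2\leq\|f\|^2-\frac{k(k-2)}{k-1}\,\nu+CN^{k-1}d^{-5/4}.
\end{equation}
We have $k(k-2)/(k-1)\geq3/2$, and the last term is $o(\nu)$ uniformly for $N<(\ln d)^2$. For large $d$ the right side is therefore at most $\|f\|^2-\nu$. Dividing by $\|f\|^2\leq2$ gives $\|c(\hat f)c^\dagger(\hat f)\|_N\leq1-\nu/2$, as required.

\end{document}
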